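\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\title{A short proof of the bounds on the game chromatic number of sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frieze, Haber and Lavrov showed that if $d$ exceeds an absolute constant and
$d\le n^{1/4}$, then w.h.p.\ the game chromatic number of $G_{n,d/n}$ has order
$d/\ln d$ and exceeds the chromatic number by a constant factor. We give a short,
self-contained proof. The lower bound comes from counting proper colorings. The upper
bound comes from repeating one step, in which the first player clears away all
vertices that are short of colors. The constants in front of $d/\ln d$ also improve,
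from $4/7$ to $2-\sqrt2$ in the lower bound and from $12$ to $3$ in the upper bound.
\end{abstract}

\section{Introduction}
In the coloring game on a graph $G$ with $k$ colors, A(lice) and B(ob) move
alternately, starting with A. A color is {\em available} at an uncolored vertex if no
neighbor of that vertex has received it, and a move gives some uncolored vertex an
available color. B wins as soon as an uncolored vertex has no available color, and A
wins if the whole graph gets colored. The smallest $k$ with which A can force a win is
the {\em game chromatic number} $\chi_g(G)$. The game is due to Brams and,
independently, to Bodlaender \cite{Bod}; its history is told in \cite{BGKZ}.

Bohman, Frieze and Sudakov \cite{BFS} were the first to study it on the random graph
$G_{n,p}$. Let $p$ be bounded away from $1$ and write $b=1/(1-p)$. They showed that
w.h.p.\footnote{That is, with probability tending to $1$ as $n\to\infty$.}
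$\chi_g(G_{n,p})$ lies between $1-\varepsilon$ and $2+\varepsilon$ times
$n/\log_b np$, provided $np$ is at least a suitable power of $\ln n$. Keusch and Steger
\cite{KS} showed that the lower bound is asymptotically correct when
$p\ge n^{-o(1)}$. Neither result reaches constant average degree. That case is the
subject of the main theorem of Frieze, Haber and Lavrov \cite[Theorem 1.2]{FHL}.

\begin{theorem}\label{old}
There is an absolute constant $d_0$ such that the following hold for $p=d/n$ and
$d_0\le d\le n^{1/4}$.
\begin{description}
\item[(a)] For each constant $\alpha<4/7$, w.h.p.\ $\chi_g(G_{n,p})\ge \alpha d/\ln d$.
\item[(b)] For each large enough constant $\alpha$, w.h.p.\
$\chi_g(G_{n,p})\le \alpha d/\ln d$.
\end{description}
\end{theorem}

Their argument for (b) takes $\alpha>12$. Their methods were later adapted to
hypergraphs in \cite{CFH}, and we know of no other proof that covers constant $d$. In
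this paper we give a simpler one, which yields somewhat more.

\begin{theorem}\label{main}
Fix $\alpha>0$. Let $p=d/n$, where $d_0(\alpha)\le d\le n^{1/4}$ and $d_0(\alpha)$ is
sufficiently large.
\begin{description}
\item[(a)] If $\alpha<2-\sqrt2=0.5857\ldots$ then w.h.p.
\[\chi_g(G_{n,p})\ge \frac{\alpha d}{\ln d}.\]
\item[(b)] If $\alpha>3$ then w.h.p.
\[\chi_g(G_{n,p})\le \frac{\alpha d}{\ln d}.\]
\end{description}
\end{theorem}

The cases $\alpha=4/7$ and $\alpha=4$ give Theorem \ref{old}, with an absolute $d_0$.
By {\L}uczak's theorem \cite{Lu}, the chromatic number is w.h.p.\ close to
$d/(2\ln d)$ for large $d$, so Theorem \ref{main} places $\chi_g/\chi$ between about
$1.17$ and $6$. It is conjectured in \cite{BFS} that this ratio tends to $2$ when
$d\to\infty$. We do not address that conjecture, or the further results of \cite{FHL}
on regular graphs.

The only result we quote without proof is the Chernoff bound (see \cite{JLR}): a sum
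$Y$ of independent indicator variables satisfies
\begin{equation}\label{chernoff}
\Pr(Y\le \E Y/2)\le e^{-\E Y/8}.
\end{equation}

\subsection{Outline of the paper}
Section \ref{Gnp} opens with a lemma, used for both bounds, which says that few
uncolored vertices can be short of colors. It is a variant of
\cite[Lemma 3.1]{BFS}.

The lower bound is proved in Section \ref{low}. If A has a winning strategy, then every
sequence of choices by B leads to a proper coloring. With too few colors, this produces
more proper colorings than the first moment allows. The idea of setting B's freedom of
choice against a first moment bound comes from \cite{FHL}, where it is applied to a
single color class built partly at random. By applying it to whole colorings we avoid
having to analyze a random process.

The upper bound is proved in Section \ref{high}. A splits the game into phases. In each
phase she gets all the vertices that are short of colors colored, while making sure
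that no vertex loses many colors. As in \cite{FHL}, she defends herself with the forest
strategy of Faigle, Kern, Kierstead and Trotter \cite{FKKT}, conceding a limited number
of other edges at each vertex (see also Guan and Zhu \cite{GZ}). We phrase that
strategy with active vertices, following Kierstead \cite{Ki}. The new points are the
phases and the fact that the forest is grown during play, by a single rule. This rule
needs just one further property of $G_{n,p}$, and it replaces the layered decomposition
into light and heavy edges in \cite{FHL}, together with the five density and expansion
lemmas behind it.

\section{Theorem \ref{main}: $G_{n,p}$ with $p=d/n$}\label{Gnp}
Throughout, $d$ is large and $n\ge d^4$.

\begin{lemma}\label{few}
W.h.p.\ the following holds for all $k\le d/3$ and all partial $k$-colorings of
$G_{n,p}$. If $t$ vertices are colored and $0<m\le \frac k4e^{-pt/k}$, then fewer than
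$(4n\ln d)/m$ uncolored vertices have at most $m$ available colors.
\end{lemma}

\begin{proof}
Fix $k$ and disjoint vertex sets $C_1,\dots,C_k,S$, and put $t=\sum_i|C_i|$. Let $Y$
count the pairs $(v,i)$ such that $v\in S$ has no neighbor in $C_i$. Different pairs
depend on disjoint sets of potential edges, so $Y$ is a sum of independent indicators.
By convexity,
\[
\E Y=|S|\sum_{i=1}^k(1-p)^{|C_i|}\ge |S|\,k(1-p)^{t/k}\ge |S|\,\frac k2e^{-pt/k},
\]
where the last step uses $1-p\ge e^{-p-p^2}$ and $p^2t\le n^{-1/2}$. If
$\E Y\ge 8n\ln d$ then $\Pr(Y\le \E Y/2)\le d^{-n}$ by \eqref{chernoff}. There are at
most $d(d/3+2)^n=o(d^n)$ choices for $k$ and the sets. So w.h.p.\ $Y>\E Y/2$ for every
choice with $\E Y\ge 8n\ln d$.

Now let the $C_i$ be the color classes, and let $S$ be any set of at least
$(4n\ln d)/m$ uncolored vertices. Then $\E Y\ge 2m|S|\ge 8n\ln d$. Hence $Y>m|S|$, and
some vertex of $S$ has more than $m$ available colors.
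\end{proof}

\subsection{The lower bound}\label{low}
Let $Z_k$ be the number of proper $k$-colorings of $G_{n,p}$. Any assignment of $k$
colors to the $n$ vertices has at least $n^2/(2k)-n/2$ monochromatic pairs, so
$\E Z_k\le k^ne^{-dn/(2k)+d/2}$. By Markov's inequality,
\begin{equation}\label{first}
Z_k\le d^ne^{-dn/(2k)}\qquad\text{for all }k\le d/3,
\end{equation}
except with probability at most $d\,3^{-n}e^{d/2}=o(1)$.

Fix a graph satisfying \eqref{first} and Lemma \ref{few}. Suppose that A has a winning
strategy with $k=\kappa d/\ln d$ colors for some $\kappa\le\alpha<2-\sqrt2$, and fix
such a strategy. Then \eqref{first} reads
\begin{equation}\label{Zup}
\ln Z_k\le\Big(1-\frac1{2\kappa}\Big)n\ln d.
\end{equation}
As $Z_k\ge1$, we have $\kappa\ge1/2$.

Let B always play at the lowest numbered uncolored vertex among those with the most
available colors, leaving only his choice of color open. Two different plays of this
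kind first differ at a move where B gives the same vertex two different colors. A wins
both, so they end in different proper colorings. Thus $Z_k$ is at least the number of
plays.

Suppose that B is to move and that $t\le\kappa n$ vertices are colored, so that more
than $0.4n$ are uncolored. Put
\[
m=\frac k4e^{-pt/k}\ge\frac{d^{\,1-t/(\kappa n)}}{8\ln d}.
\]
If $m\ge10\ln d$, then B's vertex has more than $m$ available colors by Lemma
\ref{few}. Otherwise it still has at least one, since A's strategy wins. In both cases
the number of B's choices is at least
\[
\frac{m}{10\ln d}\ge\frac{d^{\,1-t/(\kappa n)}}{80\ln^2d}.
\]
We multiply these bounds over $t=1,3,\dots,2J-1$, where $J=\lfloor\kappa n/2\rfloor$.
The exponents of $d$ add up to $J-J^2/(\kappa n)\ge J/2$, and so
\begin{equation}\label{Zlow}
\ln Z_k\ge\frac J2\ln d-J\ln(80\ln^2d)\ge\frac\kappa4\,n\ln d-n\ln(80\ln^2d).
\end{equation}
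Comparing \eqref{Zup} with \eqref{Zlow} gives
\[
\frac\kappa4+\frac1{2\kappa}-1\le\frac{\ln(80\ln^2d)}{\ln d}.
\]
The left side decreases for $0<\kappa\le\sqrt2$ and vanishes at $\kappa=2-\sqrt2$. It
is therefore at least its value at $\alpha$, which is a positive constant. For large
$d$ this is a contradiction, and Theorem \ref{main}(a) follows.

\subsection{The upper bound}\label{high}
We first record the structural property that A needs. For a vertex set $X$, let $N[X]$
consist of $X$ and all neighbors of its vertices, and write $X-v$ for
$X\setminus\{v\}$. Define
\[
w(X)=\sum_{v\in X}\big|N(v)\cap N[X-v]\big|,
\]
where $N(v)$ is the set of neighbors of $v$. Passing to an induced subgraph that
contains $X$ cannot increase $w(X)$.

\begin{lemma}\label{sparse}
Let $\Delta=\lceil d^{2/3}\ln d\rceil$ and $s=\lfloor nd^{-4/3}\rfloor$. W.h.p.\
$G_{n,p}$ satisfies
\begin{equation}\label{w}
w(X)\le\Delta|X|/2\qquad\text{whenever }|X|\le2s.
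\end{equation}
\end{lemma}

\begin{proof}
Fix $X$ of size $x$, where $1\le x\le2s$. Each edge inside $X$ contributes $2$ to
$w(X)$. Each vertex outside $X$ with $j$ neighbors in $X$ contributes $j$ if $j\ge2$,
and nothing otherwise. These contributions are independent.

Define $\lambda>0$ by $\lambda^2=\Delta n/(xd^2)$. Then $\lambda^2\ge\frac12\ln d$ and
$(xp\lambda)^2=\Delta x/n\le1$, so
\begin{align*}
\E\lambda^{w(X)}
&\le(1+p\lambda^2)^{x^2/2}\Big(1+\sum_{j\ge2}\frac{(xp\lambda)^j}{j!}\Big)^n\\
&\le\exp\Big\{\frac{x^2p\lambda^2}{2}+n(xp\lambda)^2\Big\}
=\exp\Big\{\frac{\Delta x}{2d}+\Delta x\Big\}\le e^{2\Delta x}.
\end{align*}
There are at most $(en/x)^x\le(ed^2\lambda^2)^x$ sets of size $x$. By Markov's
inequality, the probability that one of them violates \eqref{w} is at most
\[
\big(ed^2\lambda^2\,e^{2\Delta}\lambda^{-\Delta/2}\big)^x\le\lambda^{-2x},
\]
because $e^{2\Delta}\le\lambda^{\Delta/4}$ and $ed^2\le\lambda^{\Delta/4-4}$ for large
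$d$. Finally $\lambda^{-2}\le\min\{1/2,\,x/\sqrt n\}$, so the sum of these
probabilities is at most $n^{-1/2}\sum_{x\ge1}x2^{1-x}=o(1)$.
\end{proof}

The rest of the argument is deterministic. In the {\em marking game} \cite{Zhu} there
are no colors, and a move simply marks an unmarked vertex. A {\em round} is a move by A
followed by a move by B. Play stops if every vertex is marked.

\begin{lemma}\label{sweep}
Let $\Delta,s$ be positive integers and let $H$ be a graph satisfying \eqref{w}. Let
$S\subseteq V(H)$ satisfy $|S|+s\le\Delta s/4$. Then A can play the first $|S|+s$
rounds of the marking game on $H$ so that
\begin{enumerate}[(i)]
\item during these rounds no unmarked vertex has more than $\Delta+2$ marked neighbors;
\item at their end every vertex of $S$ is marked.
\end{enumerate}
\end{lemma}

Before proving this, we show how it lets A win. Fix $\alpha>3$ and a graph satisfying
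Lemmas \ref{few} and \ref{sparse}, with $\Delta$ and $s$ as in the latter. Let
\[
k=\Big\lfloor\frac{\alpha d}{\ln d}\Big\rfloor\qquad\text{and}\qquad m=2(\Delta+2).
\]
The quantity $\frac k4e^{-d/k}$ has order $d^{1-1/\alpha}/\ln d$, and
$1-1/\alpha>2/3$. So it exceeds $m$ for large $d$, and Lemma \ref{few} applies with
this $m$ to every position of the game.

A plays in phases. At the start of each phase it is her turn, and
\begin{equation}\label{inv}
\text{every uncolored vertex has more than $\Delta+2$ available colors.}
\end{equation}
This is true when the game begins. Given such a position, let $H$ be the graph induced
by the uncolored vertices, and let $S$ be the set of those with at most $m$ available
colors. Then $H$ satisfies \eqref{w}. Lemma \ref{few} gives $|S|\le2nd^{-2/3}$, and so
\[
|S|+s\le3nd^{-2/3}\le\tfrac18nd^{-2/3}\ln d\le\Delta s/4.
\]
The phase consists of the next $|S|+s$ rounds. A regards the vertices colored in this
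phase as marked, chooses her vertices by Lemma \ref{sweep}, and gives them any
available colors.

By (i), an uncolored vertex loses at most $\Delta+2$ colors during the phase. In view
of \eqref{inv}, no vertex runs out of colors, and all of A's moves can be made. By
(ii), a vertex that is still uncolored at the end of the phase lies outside $S$. It
began the phase with more than $2(\Delta+2)$ available colors, so \eqref{inv} holds
again. Continuing in this way, A gets the whole graph colored. Theorem \ref{main}(b)
is thus reduced to Lemma \ref{sweep}.

\subsubsection{Proof of Lemma \ref{sweep}: Playing on a growing forest}
A keeps a list $L$ of distinct vertices, initially empty. After every move, by either
player, she {\em updates} it by appending zero or more vertices, one at a time. When
she appends $v$ to the current list $L$, the unmarked neighbors of $v$ outside $N[L]$
become the {\em children} of $v$, and remain so. Such a vertex is unlisted and has no
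listed neighbor, so until now it has had neither a child nor a parent. We therefore get
a rooted forest on $V(H)$ that grows by attaching unmarked leaves. Every parent is
listed, and it precedes those of its children that are listed.

We show in Section \ref{list} that, however the two players move in the first $|S|+s$
rounds, the updates can be chosen with the following properties.
\begin{enumerate}[\bf (P1)]
\item The list never has more than $s$ vertices.
\item A listed vertex has at most $\Delta$ neighbors that are not its children.
\item After each update, every unlisted vertex has fewer than $\Delta$ marked neighbors.
\end{enumerate}

Call a vertex {\em active} if it or one of its descendants is marked. On her turn, A
uses the first of these rules that applies.
\begin{enumerate}
\item If an unmarked vertex has two active children, mark it.
\item If the list has an unmarked vertex, mark the earliest one.
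\item Mark an unmarked vertex, taking it from $S$ if possible.
\end{enumerate}
Rules 1 and 2 mark listed vertices, so by P1 they are used at most $s$ times in all.
Unless the whole graph gets marked, Rule 3 is used at least $|S|$ times. This proves
(ii).

For (i), we show by induction that initially, and after each of A's moves, every
unmarked vertex has at most one active child. Updates do not affect this, since they
only attach unmarked leaves. Suppose that it holds and that B marks $y$. The vertices
that become active, if any, form a path going up from $y$. None of them had an active
child before, so each has at most one now. The only other vertex that can gain an
active child is the parent of the top of this path. Hence at most one unmarked vertex
now has two active children, and none has more.

If there is such a vertex, A marks it by Rule 1. It was already active, so no vertex
becomes active. If there is none, she uses Rule 2 or 3, and the parent of the vertex
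she marks, if it exists, is already marked and hence active. So no unmarked vertex
gains an active child. This completes the induction.

In particular, an unmarked vertex never has more than two marked children. Now (i)
follows from P2 for listed vertices and from P3 for the others.

\subsubsection{The verification of P1--P3: Constructing the list}\label{list}
We absorb a maximal set of troublesome vertices, a device familiar from work on
expanders (compare the critical sets of \cite{FP}). We then order the new vertices from
last to first, in the spirit of the orderings of Kierstead and Trotter \cite{KT}.

Let $R_t$ be the set of vertices marked in the first $t$ moves, where
$t\le2(|S|+s)\le\Delta s/2$. Say that $X$ is {\em crowded at time $t$} if $|X|\le2s$
and every $v\in X$ has at least $\Delta$ neighbors in $R_t\cup N[X-v]$.

For such a set, count the pairs $(v,y)$ in which $v\in X$ and $y$ is one of these
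neighbors. Exactly $w(X)$ pairs have $y\in N[X-v]$. In any other pair, $y$ lies in
$R_t$ and $v$ is its only neighbor in $X$, so there are at most $t$ other pairs. Hence
$\Delta|X|\le w(X)+t\le\Delta|X|/2+t$, that is,
\begin{equation}\label{small}
|X|\le2t/\Delta\le s.
\end{equation}

Let $X_0=\emptyset$, which by \eqref{small} is the only crowded set at time $0$. A
crowded set stays crowded as $t$ increases. So after move $t$, A can choose a set
$X_t\supseteq X_{t-1}$ that is maximal, under inclusion, among the sets crowded at time
$t$. Her list will consist of the vertices of $X_t$, and \eqref{small} gives P1.

Maximality has the following consequence.
\begin{itemize}
\item[$(*)_t$] If $Y$ is disjoint from $X_t$ and $1\le|Y|\le s$, then some $v\in Y$ has
fewer than $\Delta$ neighbors in $R_t\cup N[(X_t\cup Y)-v]$.
\end{itemize}
Indeed, $X_t\cup Y$ has at most $2s$ vertices and is not crowded, so one of its
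vertices has too few such neighbors. That vertex is not in $X_t$, since $X_t$ is
crowded. Taking $Y$ to be a single vertex gives P3.

It remains to choose the order in which $Y=X_t\setminus X_{t-1}$ is appended. Put the
vertex supplied by $(*)_{t-1}$ last, delete it from $Y$, and repeat until $Y$ is empty.
If $v$ is a new vertex and $L$ is the part of the list before it, then $v$ has fewer
than $\Delta$ neighbors in $R_{t-1}\cup N[L]$. Since $|R_t\setminus R_{t-1}|=1$, it has
at most $\Delta$ neighbors in $R_t\cup N[L]$. All of its other neighbors become its
children, which gives P2.

This proves Lemma \ref{sweep}, and with it Theorem \ref{main}. \qed

\begin{remark}
In \cite{FHL}, A plays greedily until late in the game and only then turns to a forest.
That plan also requires that no vertex run out of colors before the switch, a point we
could not find addressed there. The question does not arise here, because Lemma
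\ref{sweep}(i) protects every vertex from the first move on.
\end{remark}

\end{document}
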